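\documentclass[11pt]{amsart}
\usepackage{amssymb,url}
\usepackage{times}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bG}{\mathbf{G}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Membership in solvable-by-finite matrix groups]
{Testing membership in solvable-by-finite matrix groups over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic algorithm to test membership in a finitely generated solvable-by-finite matrix group over a number field. It runs in polynomial time when the field and the degree of the matrices are fixed. The group need not be polycyclic. The algorithm transfers the problem to finite groups by two congruence homomorphisms, the second of which is defined on a Lie ring attached to the group. We also prove that a deterministic polynomial-time algorithm for unbounded degree would derandomize identity testing of symbolic determinants.
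\end{abstract}

\maketitle

\section{Introduction}

This paper is about the complexity of membership testing in the solvable-by-finite class of the Tits alternative. Kopytov~\cite{Kop} showed in 1968 that the problem is decidable over number fields. Polynomial-time algorithms have since been found for abelian, abelian-by-finite and certain nilpotent groups. To our knowledge, it has remained open whether the whole class admits one, even in a fixed degree $n\geq 3$. We answer this question for every fixed degree.

Throughout, the input consists of matrices $g_1,\ldots,g_r,g\in\GL(n,\Q)$ with entries in binary, $\ell$ is its total length, and $G=\langle g_1,\ldots,g_r\rangle$.

\begin{theorem}\label{main}
There is a deterministic algorithm, running in time $\ell^{O(n^2)}$, that
\begin{itemize}
\item[{\rm (i)}] decides whether $G$ is solvable-by-finite; and, if it is,
\item[{\rm (ii)}] decides whether $g\in G$.
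\end{itemize}
\end{theorem}

Restriction of scalars extends this to number fields.

\begin{corollary}
For each $n$ and each number field $\mathbb F$, membership in finitely generated solvable-by-finite subgroups of $\GL(n,\mathbb F)$ is decidable in polynomial time. In particular, every finitely generated solvable-by-finite group that is linear over $\overline{\Q}$ has a polynomial-time subgroup membership problem.
\end{corollary}

The core of the algorithm does not need $n$ to be fixed. Following Borel, we call a matrix group \emph{neat} if the eigenvalues of each of its elements generate a torsion-free multiplicative group.

\begin{theorem}\label{neat}
Let $G$ be neat and solvable, and let $k$ be the degree over $\Q$ of the field generated by the eigenvalues of $g_1,\ldots,g_r$. Then we can decide whether $g\in G$ in deterministic time polynomial in $\ell$ and $k$. If $G$ is metabelian then the time is polynomial in $\ell$ alone.
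\end{theorem}

One step beyond metabelian groups there is an obstacle to removing $k$. \emph{Symbolic determinant identity testing} (SDIT) asks whether $\det(A_0+X_1A_1+\cdots+X_mA_m)$ is the zero polynomial, for given square integer matrices $A_i$.

\begin{theorem}\label{hard}
The complement of SDIT has a polynomial-time many-one reduction to membership testing in neat center-by-metabelian subgroups of $\GL(n,\Z[1/2])$, where $n$ is part of the input.
\end{theorem}

By Kabanets and Impagliazzo~\cite{KI}, if SDIT is in $\mathsf P$ then either $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$ or the permanent has no arithmetic formulas of polynomial size. So a deterministic version of Theorem~\ref{main} that is polynomial in $n$ would imply one of these lower bounds. We do not decide whether such an algorithm, or a randomized one, exists.

Our method comes from Detinko and Flannery's work on nilpotent matrix groups~\cite{DF}. They separate semisimple and unipotent parts, move to a finite group by a congruence homomorphism with torsion-free kernel, and recover kernels as normal closures of relators. Three difficulties arise when we apply this plan to membership in solvable groups. The unipotent radical of $G$ need not be finitely generated. Relators may evaluate to matrices with exponentially many digits. Also, congruence images of the ambient group do not detect membership: the transvection with entry $1/2$ is congruent, modulo every odd integer, to a power of the transvection with entry $1$.

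We therefore take congruences in a Lie ring $\cL$ built from $G$. It is infinitely divisible in exactly the same $p$-adic directions as $[G,G]$. We show that $[G,G]$ contains a congruence subgroup, whose level $N$ has polynomially many digits, and that we can compute in $\cL/N\cL$. No integer is factorized.

\section{Related results}

Membership is undecidable for finitely generated subgroups of $\GL(4,\Z)$ \cite{Mih}. It is in $\mathsf P$ for subgroups of $\GL(2,\Z)$~\cite{Loh}. See \cite{LohSurvey} for a survey, and \cite{BD} for the decidability of related semigroup problems in solvable-by-finite groups.

The closest earlier results are those of Babai, Beals, Cai, Ivanyos and Luks \cite{BBCIL} and of Beals~\cite{Beals}. The first paper treats abelian matrix groups over number fields in deterministic polynomial time. The second decides the Tits alternative in polynomial time, so that only part (ii) of Theorem~\ref{main} is new. It also gives a Las Vegas membership test for abelian-by-finite groups. Both papers allow $n$ to vary. Nilpotent groups of bounded class and rank are treated in \cite{MMNV}. Practical algorithms for polycyclic matrix groups, based on reduction modulo a prime, appear in \cite{AE,Ost}; these do not come with polynomial bounds.

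We borrow several standard devices. The structure of the congruence kernel in Section~\ref{cong} goes back to Dixon~\cite{Dixon}. Subsections~\ref{split} and~\ref{ring} are effective forms of the semisimple splitting and the lattice hull (see \cite[Chapters 6 and 7]{Segal}). Contracting $p$-adic subspaces are central to Abels' work on solvable $S$-arithmetic groups~\cite{Abels}. Lemma~\ref{sift} is the usual sifting procedure (cf.~\cite{Luks,Sims}). Testing a polynomial identity at quadratic irrationals, as in Section~\ref{lower}, is an idea of Chen and Kao~\cite{CK}.

Besides basic facts on solvable algebraic groups \cite[Section 10]{Borel} and the Mal'cev correspondence \cite[Chapter 6]{Segal}, we use the following.
\begin{itemize}
\item[(F1)] Given commuting $a_1,\ldots,a_r,b\in\GL(n,\Q)$, we can compute in polynomial time the set of $e\in\Z^r$ with $\prod a_i^{e_i}=b$. It is returned as the empty set or as a coset of a lattice. The Jordan decomposition of a rational matrix can also be computed in polynomial time \cite{BBCIL}.
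\item[(F2)] Hermite and Smith normal forms, and hence sums, intersections and indices of lattices, can be computed in polynomial time \cite{KB}.
\item[(F3)] The splitting field of a rational polynomial can be computed in time polynomial in the input length and the degree of that field \cite{Landau}.
\item[(F4)] If $U$ is a subgroup of a nilpotent group and $p$ is a prime, then the elements $y$ such that $y^{p^j}\in U$ for some $j$ form a subgroup \cite[Section 4]{Hall}.
\end{itemize}

\section{Passing to a congruence subgroup}\label{cong}

Let $p$ be an odd prime that divides no denominator of an entry of $g^{\pm1}$ or of any $g_i^{\pm1}$. Write $\psi_p$ for reduction modulo $p$, and $G_p$ for the kernel of $\psi_p$ on $G$.

\begin{lemma}\label{kernelneat}
$G_p$ is neat.
\end{lemma}
\begin{proof}
Extend the $p$-adic valuation $v$ to $\overline\Q$, with $v(p)=1$. If $h\in G_p$ then $(h-1)/p$ is $p$-integral, so every eigenvalue $\lambda$ of $h$ satisfies $v(\lambda-1)\geq1$. The numbers with this property form a multiplicative group. It is torsion-free, because $v(\zeta-1)\leq 1/(p-1)<1$ for each root of unity $\zeta\neq1$.
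\end{proof}

\begin{lemma}\label{connected}
Let $H\leq\GL(n,\Q)$ be neat and solvable-by-finite. Then the Zariski closure of $H$ is connected and solvable, so $H$ is triangularizable over $\overline\Q$. The eigenvalues of the elements of $H$ generate a Galois extension of $\Q$ of degree at most $n!$.
\end{lemma}
\begin{proof}
Let $h\in H$ have Jordan decomposition $h_sh_u$. The closure of $\langle h_u\rangle$ is connected. The closure of $\langle h_s\rangle$ is a diagonalizable group whose character group is isomorphic to the group generated by the eigenvalues of $h$, so it is a torus. Hence every $h\in H$ lies in the identity component of the closure of $H$. That closure is therefore connected, and so solvable, and the Lie--Kolchin theorem applies.

The absolute Galois group of $\Q$ permutes the at most $n$ diagonal characters of $H$. The kernel of this action fixes precisely the field generated by the eigenvalues.
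\end{proof}

\section{Computing with neat solvable groups}\label{core}

Until Subsection~\ref{algs}, $G$ is neat and solvable, and $\bG$ is its Zariski closure. Let $\K$ be the field generated by the eigenvalues of the $g_i$, so that $k=|\K:\Q|$. Unless we say otherwise, `polynomial' means bounded by a fixed polynomial in $\ell$. Note that $r,n^2\leq\ell$.

\subsection{Splitting off a torus}\label{split}

Let $A$ be the $\Q$-span of $G$, and let $J$ be the radical of the algebra $A$. We obtain a basis of $A$ from words of length less than $n^2$, and $J$ is the radical of the trace form on $A$. The diagonal characters $\chi_1,\ldots,\chi_n$ of $G$ extend to $A\otimes\overline\Q$, where their common kernel is $J\otimes\overline\Q$. So $J^n=0$, and $\dim A/J$ is the number of distinct $\chi_a$.

\begin{lemma}\label{splitting}
In polynomial time we can find a commutative semisimple subalgebra $B$ of $A$ such that $A=B\oplus J$ and the projection $s:A\to B$ maps $G$ into $\bG$.
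\end{lemma}
\begin{proof}
Put $h_0=1$ and $h_i=h_{i-1}g_i^{e}$, where $e\in\{0,\ldots,n^2\}$ is the least exponent that maximizes the number of distinct eigenvalues of $h_i$. We claim that $\chi_a(h_i)\neq\chi_b(h_i)$ whenever $\chi_a$ and $\chi_b$ differ on one of $g_1,\ldots,g_i$. Let $\rho=\chi_a/\chi_b$ for such a pair. By induction, $\rho(h_{i-1})$ and $\rho(g_i)$ are not both $1$. By neatness, $\rho(g_i)$ is $1$ or has infinite order. So $\rho(h_{i-1})\rho(g_i)^e=1$ for at most one $e$. There are fewer than $n^2$ pairs, so some $e$ separates them all. No other pair can be separated, and the claim follows.

Let $t$ be the semisimple part of $h_r$, and $B=\Q[t]$. Then $B\subseteq A$, $B\cap J=0$ and $\dim B=\dim A/J$. Thus $A=B\oplus J$, and $s$ is an algebra homomorphism.

The semisimple element $t\in\bG$ lies in a maximal torus $\mathbf T$ of $\bG$, and $\bG=\bG_u\rtimes\mathbf T$, where $\bG_u$ is the unipotent radical. Write $h\in G$ as $u\tau$ with $u\in\bG_u$ and $\tau\in\mathbf T$. Extending $s$ to $A\otimes\overline\Q\supseteq\bG$, we have $s(h)=s(\tau)$. Since $s(\tau)$ is a polynomial in $t$, the matrices $\tau$ and $s(\tau)$ are semisimple and commute. Their difference is nilpotent, and hence zero. So $s(h)=\tau\in\bG$.
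\end{proof}

We set
\[
s_i=s(g_i),\qquad x_i=\log(g_is_i^{-1})\in J,\qquad S=\{s_1^{\pm1},\ldots,s_r^{\pm1}\},\qquad\Gamma=\langle S\rangle .
\]
Thus $g_i=\exp(x_i)s_i$, both factors lie in $\bG$, and $\Gamma$ is abelian. We write $h\cdot x$ for $hxh^{-1}$.

\subsection{An invariant Lie ring}\label{ring}

Let $M=(n!)^3$, and define a second Lie bracket on $J$ by $\{x,y\}=M^{-1}[x,y]$. Put $x*y=\log(\exp x\exp y)$. In Dynkin's form of the Baker--Campbell--Hausdorff series, each coefficient in degree less than $n$ has denominator dividing $M$, and the terms of higher degree vanish on $J$. Hence
\begin{equation}\label{bch}
x*y=x+y+(\text{a fixed $\Z$-combination of iterated brackets $\{\ ,\ \}$ in $x,y$}).
\end{equation}
By a \emph{Lie ring} we mean an additive group closed under $\{\ ,\ \}$. By \eqref{bch}, a Lie ring in $J$ is a group under $*$. This operation passes to the quotient by any ideal.

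Let $\cL_m$ be the Lie ring generated by the $\gamma\cdot x_i$, where $\gamma$ is a product of at most $m$ elements of $S$. Define
\[
\cL=\bigcup_m\cL_m,\qquad\fn=\Q\cL,\qquad m_0=(r+2)n^2+4,\qquad\Lambda=\cL_{m_0}.
\]
Note that $\gamma\cdot\cL_m\subseteq\cL_{m+1}$ for $\gamma\in S$. Since the $x_i$ lie in the $\Gamma$-invariant Lie algebra of $\bG_u$, we have $\exp\fn\subseteq\bG$.

\begin{lemma}\label{lattices}
\begin{itemize}
\item[{\rm (i)}] $\cL_m$ has a $\Z$-basis that can be computed in time polynomial in $\ell$ and $m$.
\item[{\rm (ii)}] $\Lambda$ spans $\fn$.
\item[{\rm (iii)}] A word of length at most $m$ in the $g_i^{\pm1}$ lies in $\exp(\cL_m)\Gamma$. Hence $G\leq\widehat G:=\exp(\cL)\rtimes\Gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $P_0=\sum\Z x_i$ and $P_{j+1}=P_j+\sum_{\gamma\in S}\gamma\cdot P_j$. By the Jacobi identity, $\cL_m$ is the sum of the first $n$ of the lattices $P_m$, $\{P_m,P_m\}$, $\{\{P_m,P_m\},P_m\},\ldots$. Every lattice that occurs is spanned by matrices whose common denominator and numerators have length polynomial in $\ell$ and $m$. So its Hermite basis has such a length too, however many spanning matrices there are. We compute these bases in succession.

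(ii) By the Cayley--Hamilton theorem, each element of $\Gamma$ acts on $\fn$ as a $\Q$-combination of the monomials $\prod s_i^{e_i}$ with $0\leq e_i<n^2$.

(iii) Substitute $g_i=\exp(x_i)s_i$ and move the $s_i^{\pm1}$ to the right.
\end{proof}

Let $\fc$ be the smallest $G$-invariant subspace of $\fn$ that contains every $\log[g_i,g_j]$. Closing up under the generators, we find a basis $\log u_1,\ldots,\log u_b$ of $\fc$ in polynomial time. Each $u_i$ is a conjugate of a commutator of two generators by a word of length less than $n^2$. So $u_i\in[G,G]$, and $\log u_i\in\Lambda$ by Lemma~\ref{lattices}~(iii).

\begin{lemma}\label{abelian}
$\fc$ is a $\Gamma$-invariant ideal of $\fn$, and $[G,G]\leq\exp\fc$. The quotient $\fn/\fc$ is abelian, and $\Gamma$ acts trivially on it. Hence
\[
\alpha:\widehat G\to(\fn/\fc)\times\Gamma,\qquad\exp(x)\gamma\mapsto(x+\fc,\gamma)
\]
is a homomorphism, with kernel $\exp(\cL\cap\fc)$.
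\end{lemma}
\begin{proof}
A $G$-invariant subspace is $\bG$-invariant. So it is invariant under $\Gamma$ and $\exp\fn$, and therefore under $\mathrm{ad}\,\fn$. Thus $\exp(\fc\otimes\overline\Q)$ is a closed normal subgroup of $\bG$ that contains the $[g_i,g_j]$. The quotient of $\bG$ by it is abelian. As $\bG$ contains $\Gamma$ and $\exp\fn$, the other assertions follow.
\end{proof}

\subsection{Controlling denominators}

The ring $\cL$ is usually not finitely generated. We show that its elements of small denominator appear early in the chain $(\cL_m)$.

For any prime $p$, put $\fn_p=\fn\otimes\Q_p$, $\fc_p=\fc\otimes\Q_p$ and $\Lambda_p=\Z_p\Lambda$. For $\gamma\in S$ let
\[
V_\gamma=\{x\in\fn_p\mid\gamma^j\cdot x\to0\text{ as }j\to\infty\}.
\]
After extending scalars, $V_\gamma$ is the sum of the eigenspaces of $\gamma$ for eigenvalues of positive valuation. Let $D_p$ be the ideal of the $\Q_p$-algebra $\fn_p$ generated by all the $V_\gamma$. It is $\Gamma$-invariant, and $D_p\subseteq\fc_p$ by Lemma~\ref{abelian}.

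\begin{example}
Let $E$ be the $2\times2$ matrix unit in position $(1,2)$, and take $g_1=\mathrm{diag}(2,1)$ and $g_2=1+3E$. Then $\cL_m=2^{-m}\cdot3\Z E$ and $\cL=3\Z[1/2]E$. Here $D_2=\Q_2E$, and $D_p=0$ for odd $p$.
\end{example}

\begin{lemma}\label{upper}
$\cL\subseteq\Lambda_p+D_p$.
\end{lemma}
\begin{proof}
Since $S=S^{-1}$, all eigenvalues of $s_i$ on $\fn_p/D_p$ are $p$-adic units. So the characteristic polynomial of $s_i$ on this space lies in $\Z_p[X]$ and has a unit as constant term. Hence each element of $\Gamma$ acts as a $\Z_p$-combination of the monomials $\prod s_i^{e_i}$ with $0\leq e_i<n^2$. Therefore the Lie ring $\Lambda_p+D_p$ contains every $\gamma\cdot x_i$, $\gamma\in\Gamma$.
\end{proof}

\begin{proposition}\label{denominators}
There is an absolute constant $c$ with the following property. For a positive integer $d$, let $m(d)=\lceil\ell^c(k+\log_2d)\rceil$. Then for every prime $p$,
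\[
D_p\cap d^{-1}\Lambda_p\subseteq\Z_p\cL_{m(d)}.
\]
If $G$ is metabelian then we may replace $k$ by $1$ in the definition of $m(d)$.
\end{proposition}
\begin{proof}
Complete $\K$ at a prime above $p$. Let $\mathcal O$ be the valuation ring and $v$ the valuation, with $v(p)=1$. For $m\geq m_0$ we have $\mathcal O\cL_m\cap\fn_p=\Z_p\cL_m$, so we may extend scalars to the completion. Let $D$ be the extension of $D_p$. We use the following estimate. If $a\neq0$ is an algebraic integer of degree at most $k'$ whose complex conjugates have absolute value at most $2^\beta$, then $a$ divides its norm, and so
\begin{equation}\label{liouville}
v(a)\leq k'\beta .
\end{equation}

The space $\fn\otimes\K$ is the direct sum of fewer than $n^2$ weight spaces for $\Gamma$. Call a weight $\lambda$ \emph{non-unit} if $v(\lambda(\gamma))<0$ for some $\gamma\in S$. In that case $v(\lambda(\gamma))\leq-1/n^2$, because $\lambda(\gamma)$ has degree at most $n^2$. The ideal $D$ is generated by the non-unit weight spaces.

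Fix the computed basis of $\Lambda$. Let $\delta$ be the least positive integer such that $\delta\gamma\cdot\Lambda\subseteq\Lambda$ for all $\gamma\in S$; here $\delta\gamma$ means $\delta$ times the operator $x\mapsto\gamma\cdot x$. The matrices of these operators, and the structure constants of $\Lambda$, are integers of polynomial length. Each $\delta\mu(\gamma)$, for $\mu$ a weight, is an algebraic integer whose conjugates are at most $2^{\ell^{O(1)}}$ in absolute value. For a weight $\lambda$, define the operator
\[
f_\lambda=\prod_{\mu\neq\lambda}\bigl(\delta\gamma_\mu-\delta\mu(\gamma_\mu)\bigr),
\]
where $\gamma_\mu\in S$ satisfies $\lambda(\gamma_\mu)\neq\mu(\gamma_\mu)$. Then $f_\lambda$ is $c_\lambda$ times the projection onto the $\lambda$-weight space, where $c_\lambda=\prod_{\mu\neq\lambda}\delta(\lambda(\gamma_\mu)-\mu(\gamma_\mu))\neq0$.

Let $\lambda$ be non-unit and $z\in\mathcal O\Lambda$. Then $f_\lambda z\in\mathcal O\cL_{m_0+n^2}$. Applying $j$ times a generator $\gamma\in S$ with $v(\lambda(\gamma))<0$, we obtain
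\begin{equation}\label{divide}
a f_\lambda z\in\mathcal O\cL_{m_0+n^2+j}\qquad\text{whenever }v(a)\geq-j/n^2 .
\end{equation}

Now $D$ is spanned by the left-normed brackets $\{f_\lambda z_0,z_1,\ldots,z_i\}$, where $i<n$, the $z$'s are basis elements of $\Lambda$, and $\lambda$ is non-unit. Choose a basis $y_1,\ldots,y_e$ of $D$ from these brackets. Their coordinates are algebraic integers of $\K$ with conjugates bounded by $2^{\ell^{O(1)}}$. The same is true of a non-zero $e\times e$ minor $\Delta$ of the coordinate matrix. So $v(\Delta)\leq k\ell^{O(1)}$ by \eqref{liouville}.

Let $y\in D\cap d^{-1}\mathcal O\Lambda$. By Cramer's rule, $y=\sum a_iy_i$ with $v(a_i)\geq-v(d\Delta)$. Then \eqref{divide} gives $y\in\mathcal O\cL_{m_0+n^2+j}$ as soon as $j\geq n^2v(d\Delta)$. Since $v(d)\leq\log_2d$, this proves the first claim.

Suppose that $G$ is metabelian. Then $\fc$ is abelian, since the $u_i$ commute. The non-trivial weight spaces lie in $\fc\otimes\K$, so they commute with each other, and each is normalized by the trivial weight space. Hence $D$ is just the sum of the non-unit weight spaces. Consequently $y=\sum(dc_\lambda)^{-1}f_\lambda(dy)$, summed over non-unit $\lambda$. Each factor of $c_\lambda$ has degree at most $n^4$, so $v(c_\lambda)\leq\ell^{O(1)}$ by \eqref{liouville}. Now apply \eqref{divide} again.
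\end{proof}

We take $c$ large enough that $m(d)\geq m_0$ for all $d$.

\begin{corollary}\label{localform}
For all primes $p$ and positive integers $d$,
\[
\Z_p\cL=\Lambda_p+D_p,\qquad\cL\cap d^{-1}\Lambda\subseteq\cL_{m(d)},\qquad\cL=\Lambda+d\cL .
\]
\end{corollary}
\begin{proof}
Letting $d$ vary in Proposition~\ref{denominators}, we get $D_p\subseteq\Z_p\cL$. With Lemma~\ref{upper} this gives the first statement. The other two can be checked after tensoring with each $\Z_p$. If $x\in\cL\cap d^{-1}\Lambda$ then $x\in\Lambda_p+(D_p\cap d^{-1}\Lambda_p)\subseteq\Z_p\cL_{m(d)}$. The third statement follows from the first, because $dD_p=D_p$.
\end{proof}

\subsection{A congruence subgroup inside the derived group}

Put $U=[G,G]$ and $\Lambda'=\Lambda\cap\fc$.

\begin{lemma}\label{level}
In polynomial time we can compute a positive integer $N$ such that $\exp(N\Lambda')\subseteq U$.
\end{lemma}
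\begin{proof}
Let $\fc_1=\fc$ and $\fc_{j+1}=[\fc_j,\fc]$. The groups $E_j=\exp(\Lambda\cap\fc_j)$ form a central series of $E_1$, and $E_j/E_{j+1}\cong(\Lambda\cap\fc_j)/(\Lambda\cap\fc_{j+1})$. Let $B_j$ be the $\Z$-span of the left-normed ordinary Lie brackets of length $j$ in $\log u_1,\ldots,\log u_b$. Then $B_j\subseteq\Lambda$, and $B_j$ spans $\fc_j$. We compute the $B_j$ as in Lemma~\ref{lattices}, and then the finite indices
\[
N_j=|\Lambda\cap\fc_j:B_j+(\Lambda\cap\fc_{j+1})| .
\]
Let $N=N_1\cdots N_n$ and $U_0=\langle u_1,\ldots,u_b\rangle\leq U\cap E_1$.

The logarithm of a group commutator of length $j$ in the $u_i$ agrees with the corresponding Lie bracket modulo $\fc_{j+1}$. So $|E_j:(U_0\cap E_j)E_{j+1}|$ divides $N_j$. Thus $U_0E_{j+1}$ is a normal subgroup of $U_0E_j$ of index dividing $N_j$. It follows that $\exp(Nx)=(\exp x)^N\in U_0$ for all $x\in\Lambda'$.
\end{proof}

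To pass from the lattice $\Lambda$ to $\cL$ we work one prime at a time. Let $U_p$ be the closure of $U$ in $\exp\fc_p$, for the $p$-adic topology. By Lemma~\ref{level}, $U_p$ contains the open subgroup $\exp(N\Z_p\Lambda')$.

\begin{lemma}\label{divisible}
$\exp D_p\subseteq U_p$.
\end{lemma}
\begin{proof}
Let $W=\{x\in\fc_p\mid\exp(\Q_px)\subseteq U_p\}$. The group generated by $\exp W$ is nilpotent and generated by divisible subgroups, so it is divisible. By the Mal'cev correspondence, its logarithm is a Lie algebra over $\Q$. The closure of this algebra is a Lie algebra over $\Q_p$ whose exponential lies in $U_p$, so it equals $W$. Thus $W$ is a subspace. Since $G$ normalizes $U_p$, the subspace $W$ is $G$-invariant, and hence $\bG$-invariant. So $W$ is a $\Gamma$-invariant ideal of $\fn_p$.

Let $h=g_i^{\pm1}$, and suppose that $x\in\fc_p$ and $h^j\cdot x\to0$. For each $a\in\Q_p$, some conjugate $\exp(h^j\cdot ax)$ lies in the open subgroup $U_p$. Hence $\exp(ax)\in U_p$, and $x\in W$. Therefore all eigenvalues of $g_i$ on $\fc_p/W$ are $p$-adic units.

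The powers of $J$ induce a filtration of $\fc_p/W$ that is invariant under $g_i$ and $s_i$, and $\exp x_i$ acts trivially on its factors. So $s_i$ has the same eigenvalues on $\fc_p/W$ as $g_i$. It follows that $V_\gamma\subseteq W$ for all $\gamma\in S$, and so $D_p\subseteq W$.
\end{proof}

\begin{lemma}\label{localglobal}
If $y\in\exp\fc$ lies in $U_p$ for every prime $p$, then $y\in U$.
\end{lemma}
\begin{proof}
By Lemma~\ref{level}, some positive power of $y$ lies in $U$. If $y\notin U$, then after replacing $y$ by a power we have $y\notin U$ and $y^p\in U$ for a prime $p$. Since $y\in U_p$, there is $u\in U$ such that $z=u^{-1}y\in\exp(N\Z_p\Lambda')$. As $\log z$ is rational, $z^e\in\exp(N\Lambda')\subseteq U$ for some $e$ coprime to $p$. By (F4), $z^{p^j}\in U$ for some $j$. Hence $z\in U$, and so $y\in U$, a contradiction.
\end{proof}

\begin{theorem}\label{csp}
$\exp(N\cL\cap\fc)\subseteq[G,G]$.
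\end{theorem}
\begin{proof}
Let $x\in N\cL\cap\fc$, and let $p$ be a prime. Since $D_p\subseteq\fc_p$, Lemma~\ref{upper} gives $x=x'+x''$ with $x'\in N\Z_p\Lambda'$ and $x''\in D_p$. As $D_p$ is an ideal, $\exp x\in\exp(x')\exp D_p$. So $\exp x\in U_p$ by Lemmas~\ref{level} and~\ref{divisible}. Now apply Lemma~\ref{localglobal}.
\end{proof}

\subsection{The finite congruence image}

Let $F=\cL/N\cL$. By Corollary~\ref{localform},
\[
F\cong\Lambda/(\Lambda\cap N\cL),\qquad\Lambda\cap N\cL=\Lambda\cap N\cL_{m(N)} .
\]
So $F$ is a finite Lie ring, with $|F|\leq N^{n^2}$, and it is a nilpotent group under $*$. Let $\mathrm{Aut}\,F$ be the group of its Lie ring automorphisms. Reduction modulo $N\cL$, together with the action of $\Gamma$, defines a congruence homomorphism
\[
\psi:\widehat G\to F\rtimes\mathrm{Aut}\,F .
\]
The kernel of $\psi$ on $\exp\cL$ is $\exp(N\cL)$.

In this subsection, running times are polynomial in $\ell$ and $k$ (in $\ell$ alone for metabelian $G$), and in the length of any further input.

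\begin{lemma}\label{arithmetic}
Given $x\in\fn$, we can decide in polynomial time whether $x\in\cL$, and if so compute its image in $F$. We can compute the $\psi(s_i^{\pm1})$, and multiply in $F\rtimes\mathrm{Aut}\,F$, in polynomial time.
\end{lemma}
\begin{proof}
Find $d$ such that $dx\in\Lambda$. By Corollary~\ref{localform}, $x\in\cL$ if and only if $x\in\cL_{m(d)}$. In that case $x=x'+Nz$ with $x'\in\Lambda$ and $z\in\cL$. Then $z\in(Nd)^{-1}\Lambda$, so $z\in\cL_{m(Nd)}$. We can therefore find a representative $x'$ by solving a linear system over $\Z$.

We store elements of $F$ as elements of $\Lambda$ with coordinates in $[0,N)$. Equality is tested in the lattice $\Lambda\cap N\cL$. To evaluate $x*y$, we compute with matrices and then reduce the coordinates. An automorphism is stored as the list of images of the basis of $\Lambda$. For $\psi(s_i^{\pm1})$ these images are found by the first part.
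\end{proof}

\begin{lemma}\label{sift}
Given $Y\subseteq F$ and $f\in F$, we can decide in polynomial time whether $f$ lies in the smallest subgroup $Q$ of $(F,*)$ that contains $Y$ and is normalized by $\psi(G)$.
\end{lemma}
\begin{proof}
Let $F_1=F$ and $F_{j+1}=\{F_j,F\}$. By \eqref{bch}, this is a central series of the group $F$, and $*$ induces addition on each factor. So all computations in the factors are covered by (F2).

We maintain lists $Y_j\subseteq F_j\cap Q$, initially empty. To \emph{sift} an element, treat $j=1,2,\ldots$ in turn. If its image in $F_j/F_{j+1}$ is trivial, do nothing. If its image is otherwise in the span of $Y_j$, divide by a product of powers of elements of $Y_j$ with that image. In the remaining case, stop and append the current element to $Y_j$. Each appended element enlarges one of these spans, so there are at most $\log_2|F|$ of them.

We sift the following until nothing more is appended: the elements of $Y$; the conjugates of listed elements by the $\psi(g_i)$; the commutators of pairs of listed elements; and, for each $j$, the products $\prod_{y\in Y_j}y^{e_y}$, where $e$ runs over a basis of the lattice of relations of $Y_j$ in $F_j/F_{j+1}$.

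On termination let $Q_j=\langle Y_j,Y_{j+1},\ldots\rangle$. The first two conditions give $Q_1=Q$. The third shows that $Q_{j+1}$ is normal in $Q_j$ with abelian quotient. The fourth then shows that $Q_j\cap F_{j+1}=Q_{j+1}$. Hence $f\in Q$ if and only if $f$ sifts to the identity.
\end{proof}

\subsection{Membership testing via congruence homomorphisms}\label{algs}

We now assemble the algorithms. For $a\in\Z^r$, write $g^{(a)}=g_1^{a_1}\cdots g_r^{a_r}$. This matrix may be exponentially long, and we only ever compute its image under $\psi$.

\bigskip

\noindent${\tt IsMemberNeat}(G,g)$

\smallskip

\noindent Input: a neat solvable group $G=\langle g_1,\ldots,g_r\rangle\leq\GL(n,\Q)$, and $g\in\GL(n,\Q)$.

\noindent Output: `true' if $g\in G$, and `false' otherwise.

\begin{enumerate}
\item Compute $A$, $s$, $\Lambda$, $\fc$ and $N$. If $\fc$ is not abelian, compute $k$. Construct $F$.
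\item If $g\notin A$, or if $x=\log(g\,s(g)^{-1})$ is not in $\cL$, return `false'.
\item Find $a\in\Z^r$ such that $s(g)=\prod s_i^{a_i}$ and $x\equiv\sum a_ix_i\pmod\fc$. If there is none, return `false'.
\item Find a basis $\Omega$ of the lattice $\{\omega\in\Z^r\mid\alpha(g^{(\omega)})=1\}$.
\item Compute $f=\psi(g)\psi(g^{(a)})^{-1}$, and the set $Y$ of all $\psi([g_i,g_j])$ and all $\psi(g^{(\omega)})$, $\omega\in\Omega$.
\item Return `true' if $f$ lies in the normal closure of $Y$ under $\psi(G)$; else return `false'.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{neat}]
The conditions in steps (2) and (3) hold if $g\in G$. Suppose that they hold. Then $g\in\widehat G$, and $y=g\,(g^{(a)})^{-1}$ lies in $\ker\alpha=\exp(\cL\cap\fc)$. So $g\in G$ if and only if $y$ lies in $H=G\cap\ker\alpha$.

The commutators $[g_i,g_j]$ and the words $g^{(\omega)}$, $\omega\in\Omega$, are the relators of a presentation of the abelian group $\alpha(G)$. Hence their normal closure in $G$ is $H$, and step (6) tests whether $\psi(y)\in\psi(H)$. This is clearly necessary for $y\in H$. Conversely, if $\psi(y)=\psi(u)$ with $u\in H$, then
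\[
u^{-1}y\in\exp(N\cL)\cap\exp\fc=\exp(N\cL\cap\fc),
\]
and so $y\in G$ by Theorem~\ref{csp}. Thus the algorithm is correct.

In step (1), $G$ is metabelian if and only if $\fc$ is abelian, and $k$ is found by (F3). The rest of steps (1) and (2) is covered by Lemmas~\ref{splitting}, \ref{lattices}, \ref{level} and~\ref{arithmetic}. Steps (3) and (4) use (F1) for the commuting matrices $s_i$, followed by (F2). The exponents they return have polynomial length. Step (5) is done by repeated squaring in $F\rtimes\mathrm{Aut}\,F$, where $\psi(g)=\psi(\exp x)\prod\psi(s_i)^{a_i}$. Step (6) is Lemma~\ref{sift}.
\end{proof}

\bigskip

\noindent${\tt IsMember}(G,g)$

\smallskip

\noindent Input: $G=\langle g_1,\ldots,g_r\rangle\leq\GL(n,\Q)$, and $g\in\GL(n,\Q)$.

\noindent Output: a message that $G$ is not solvable-by-finite; or `true' if $g\in G$ and `false' if $g\notin G$.

\begin{enumerate}
\item Find the least prime $p$ as in Section~\ref{cong}.
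\item Enumerate $\psi_p(G)$, obtaining a transversal $T$ for $G_p$ in $G$ and Schreier generators of $G_p$.
\item If the $\Q$-span of $G_p$ is not commutative modulo its radical, report that $G$ is not solvable-by-finite.
\item If no $h\in T$ has $\psi_p(h)=\psi_p(g)$, return `false'. Else return ${\tt IsMemberNeat}(G_p,gh^{-1})$ for that $h$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{kernelneat} and~\ref{connected}, $G$ is solvable-by-finite if and only if $G_p$ is triangularizable over $\overline\Q$. This is what step (3) tests. Step (4) is correct by Theorem~\ref{neat}.

The product of the denominators to be avoided has polynomial length, so $p\leq\ell^{O(1)}$. Hence $|\psi_p(G)|\leq p^{n^2}\leq\ell^{O(n^2)}$. The words in $T$ have length less than $|\psi_p(G)|$, so the Schreier generators have total length $\ell^{O(n^2)}$. For the group $G_p$ we have $k\leq n!\leq\ell^n$ by Lemma~\ref{connected}. The time bound now follows from Theorem~\ref{neat}.
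\end{proof}

\section{Groups of unbounded degree}\label{lower}

The degree $k$ entered our analysis only through the valuation of the minor $\Delta$ in Proposition~\ref{denominators}. In this section we encode a symbolic determinant as a minor of that kind.

Let $t\in\GL(f,\Z[1/2])$, let $\pi$ be an $e\times f$ integer matrix, and put $R=\Z[t,t^{-1}]\Z^f$. We use block matrices of degree $e+f+1$,
\[
\mu(b,\tau,v,w)=\begin{pmatrix}1_e&b&w\\0&\tau&v\\0&0&1\end{pmatrix},\qquad z(w)=\mu(0,1,0,w).
\]
Let $G(t,\pi)$ be generated by $\mu(0,t,0,0)$, by $\mu(\pi,1,0,0)$, and by the $\mu(0,1,v,0)$ and $z(w)$, where $v$ and $w$ run over the standard bases of $\Z^f$ and $\Z^e$.

\begin{lemma}\label{gadget}
$G(t,\pi)$ is center-by-metabelian, and $z(w)\in G(t,\pi)$ if and only if $w\in\Z^e+\pi R$.
\end{lemma}
\begin{proof}
The matrices with $b\in\pi\Z[t,t^{-1}]$, $\tau\in\langle t\rangle$, $v\in R$ and $w\in\Z^e+\pi R$ form a group that contains the generators. The $z(w)$ are central in this group, and the quotient by them is metabelian. Conversely, conjugating by $\mu(0,t,0,0)$ shows that $G(t,\pi)$ contains $\mu(0,1,v,0)$ for all $v\in R$. The commutator of $\mu(\pi,1,0,0)$ with this element is $z(\pi v)$.
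\end{proof}

\begin{lemma}\label{radicals}
Given $\kappa$ in unary, we can find in polynomial time odd integers $b_1,\ldots,b_\kappa\geq5$ such that the numbers $b_j^2-8$ are independent in $\Q^\times/(\Q^\times)^2$.
\end{lemma}
\begin{proof}
Let $q_1,\ldots,q_\kappa$ be the first $\kappa$ primes congruent to $\pm1$ modulo $8$. They are polynomially bounded, by the prime number theorem for progressions. Find a square root of $8$ modulo $q_j$ by search. After adding $q_j$ if necessary, we get a residue $b$ modulo $q_j^2$ such that $q_j$ divides $b^2-8$ exactly once. By the Chinese remainder theorem, choose an odd $b_j\geq5$ with this residue that is divisible by every $q_i$, $i\neq j$. Then $q_j$ divides $b_j^2-8$ exactly once, and divides no other $b_i^2-8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
Let $A_0,\ldots,A_m$ be $d\times d$ integer matrices, and let $P=\det(A_0+\sum X_iA_i)$. Choose the least $\nu$ with $2^\nu>d$, and apply Lemma~\ref{radicals} with $\kappa=m\nu$. By Hensel's lemma, $X^2-b_jX+2$ has two roots in $\Z_2$. One is a unit, and the other, $\xi_j$, has valuation $1$.

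Split $\{1,\ldots,\kappa\}$ into $m$ blocks of size $\nu$. Let $\eta_i$ be the sum of the $\xi_j$ over block $i$, and put $A_j'=A_i$ for $j$ in that block. The $\xi_j$ generate an extension of $\Q$ with Galois group $(\Z/2\Z)^\kappa$. So $\eta_i$ has $2^\nu$ distinct conjugates over $\Q(\eta_1,\ldots,\eta_{i-1})$. Since $P$ has degree at most $d<2^\nu$ in each variable,
\begin{equation}\label{pit}
P\neq0\quad\Longleftrightarrow\quad P(\eta_1,\ldots,\eta_m)=\det\Bigl(A_0+\sum_j\xi_jA_j'\Bigr)\neq0 .
\end{equation}

Let $f=d(2\kappa+1)$ and $e=d(\kappa+1)$. Write vectors of $\Q^f$ as $(v_0,y_1,v_1,\ldots,y_\kappa,v_\kappa)$, with components in $\Q^d$. Let $t$ act by
\[
v_0\mapsto2v_0,\qquad(y_j,v_j)\mapsto(b_jy_j-2v_j,\;y_j),
\]
and let $\pi$ map such a vector to
\[
\Bigl(A_0v_0+\sum_jA_j'y_j,\ v_1-v_0,\ \ldots,\ v_\kappa-v_0\Bigr).
\]
All complex eigenvalues of $t$ are positive real numbers, so $G(t,\pi)$ is neat.

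Over $\Q_2$, the eigenspaces of $t$ for eigenvalues of positive valuation sum to the $e$-dimensional space $V$ defined by $y_j=\xi_jv_j$, $1\leq j\leq\kappa$. The two roots of $X^2-b_jX+2$ differ by a unit, so $\Z_2^f$ has a basis of eigenvectors of $t$. Hence $\Z_2R=\Z_2^f+V$. A vector of $V$ lies in $\ker\pi$ exactly when all $v_j$ equal $v_0$ and $(A_0+\sum\xi_jA_j')v_0=0$. By \eqref{pit}, $\pi V=\Q_2^e$ if and only if $P\neq0$.

Since $\Z[1/2]/\Z=\Q_2/\Z_2$, Lemma~\ref{gadget} shows that for $w\in\Z[1/2]^e$,
\[
z(w)\in G(t,\pi)\quad\Longleftrightarrow\quad w\in\Z_2^e+\pi V .
\]
Let $w_1,\ldots,w_e$ be the standard basis of $\Z^e$. If $P\neq0$ then every $z(w_i/2)$ lies in $G(t,\pi)$. If $P=0$ then $\Q_2^e/(\Z_2^e+\pi V)$ is a non-zero direct sum of copies of $\Q_2/\Z_2$. Its $2$-torsion is generated by the images of the $w_i/2$, so some $z(w_i/2)$ is not in $G(t,\pi)$.

Finally, replace $t$ and $\pi$ by direct sums of $e$ copies, and take $w=\frac12(w_1,\ldots,w_e)$. Then $z(w)$ lies in the resulting group if and only if $P\neq0$. The whole construction takes polynomial time.
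\end{proof}

\end{document}
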